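\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Conj}[Thm]{Conjecture}

\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\EE}{{\mathcal{E}}}
\newcommand{\FF}{{\mathcal{F}}}
\newcommand{\GG}{{\mathcal{G}}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}


\begin{document}

\title{On the identifiability of general tensors of perfect format}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hauenstein, Oeding, Ottaviani and Sommese conjectured that a general tensor has a unique minimal decomposition only in the formats $(2,b,b)$, $(3,4,5)$ and $(2,2,2,3)$. We prove this for all formats of order at least four whose expected rank does not exceed the dimension of the Segre variety, and for a second infinite class of formats. For every other format we reduce the conjecture to the maximality of the rank of one matrix.

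\smallskip
\noindent\textbf{MSC.} 14N07, 14E05, 15A69
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the spaces of complex tensors in which a general element is a sum of decomposable tensors in a unique shortest way. Let $V=V_1\otimes\dots\otimes V_d$, with $d\geq3$, $a_j=\dim V_j$ and $2\leq a_1\leq\dots\leq a_d$. Let $X\subset\PP(V)$ be the Segre variety, and put
$$m=\dim X+1,\qquad s=\dim V/m .$$
The format $(a_1,\dots,a_d)$ is \emph{perfect} if $s$ is an integer. A general tensor can have finitely many minimal decompositions only in this case, and they then have $s$ terms. The format is \emph{identifiable} if there is exactly one.

\begin{Conj}[{\cite[Conjecture 1.3]{HOOS}}]\label{conj}
The only identifiable formats are $(2,b,b)$, $(3,4,5)$ and $(2,2,2,3)$.
\end{Conj}

Call a perfect format \emph{tangentially regular} if the join of the tangential variety of $X$ with $s-2$ copies of $X$ has the expected dimension, that is, if it is a hypersurface. We prove:

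\begin{Thm}\label{main}
Consider a perfect format other than $(2,b,b)$, $(3,4,5)$, $(2,2,2,3)$, and put $n=\sum_{j<d}(a_j-1)$. The format is not identifiable in each of the following cases:
\begin{enumerate}
\item[(i)] $d\geq4$ and $s\leq\dim X$;
\item[(ii)] $a_d=rn$ for an integer $r\geq2$;
\item[(iii)] the format is tangentially regular.
\end{enumerate}
\end{Thm}

The formats of Conjecture \ref{conj} all satisfy $s\leq\dim X$. Thus (i) gives the complete answer, in every order $d\geq 4$, in the range where the known canonical forms live. For instance, it covers all perfect formats $(2,2,b,c)$. It also covers the series $(2,a,a,(a-1)(2a-1))$, whose first member is $(2,2,2,3)$.
\smallskip

The case $(2,b,b)$ goes back to Weierstrass and Kronecker, and the other two were discovered in \cite{HOOS}. When $s=a_d$, the number of decompositions is computed in \cite{BCO}. For $s>a_d$, the evidence for the conjecture that we know of consists of the numerical computations of \cite{HOOS}, on about a dozen formats. The symmetric analogue is a theorem of Galuppi and Mella \cite{GM}. Mella \cite{Me} approached it by applying the Noether--Fano inequality to a tangential projection. This approach was extended to vectors of forms in \cite{AGMO}, and to some Segre--Veronese varieties of high degree in \cite{CM}.
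\smallskip

We also use the tangential projection, but we do not study its base locus. We compare its exceptional divisors with those of its inverse, as sets acted on by a symmetric group. Comparisons of this kind are familiar in birational geometry over non-closed fields (see e.g. \cite{LS}). The outcome is Theorem \ref{general}, which holds for any smooth variety and forces the Terracini determinant to have many factors. We then show that such factors do not exist. For $d\geq4$ this is done by the splitting technique of Strassen \cite{St} and Abo, Ottaviani and Peterson \cite{AOP}. The resulting blocks are treated by means of a finite Heisenberg group and of vector bundles on an elliptic curve.

We do not prove Conjecture \ref{conj} in full. For a given format, tangential regularity is certified by the rank of a single matrix, but we have no general proof of it. By (iii), what remains is the following statement on dimensions.

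\begin{Conj}
Every perfect format with $s\geq a_d$ is tangentially regular.
\end{Conj}

\section{Geometric background}

We work over $\CC$, and we use the same letter for a point and for a vector representing it.

Let $X\subset\PP(V)$ be any smooth, irreducible, non-degenerate variety of dimension $m-1$, with $\dim V=sm$. Identifiability and tangential regularity are defined as above. Write $T_x\subset V$ for the affine tangent space at $x$, and $\II$ for the second fundamental form. The \emph{Terracini determinant} $J$ is the determinant of the map $T_{x_1}\oplus\dots\oplus T_{x_s}\to V$. It is a section of $\omega_X(m)^{\boxtimes s}$ on $X^s$.

By Terracini's Lemma, $J\neq0$ if $X$ is identifiable. By the same lemma, $X$ is tangentially regular if and only if
\begin{equation}\label{reg}
T_{x_1}+\II(v,T_{x_1})+T_{x_3}+\dots+T_{x_s}
\end{equation}
is a hyperplane, for general points $x_i$ and general $v\in T_{x_1}$. The space \eqref{reg} is never the whole of $V$.

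\begin{Thm}[{\cite[Corollary 4.5]{CR}}]\label{tproj}
If $X$ is identifiable, then the projection $X\dashrightarrow\PP^{m-1}$ from the span of $s-1$ general tangent spaces is birational.
\end{Thm}

\begin{Thm}[{\cite[Proposition A.2]{KS}}]\label{fixed}
Let a finite abelian group act on a variety with a smooth fixed point. Then it has a fixed point on every projective variety which receives an equivariant rational map from the first one.
\end{Thm}

\begin{Thm}[\cite{Ra}]\label{rado}
Let $F_1,\dots,F_t$ be subspaces of a vector space, such that $\dim\sum_{i\in I}F_i\geq h|I|$ for all $I$. Then one can choose $h$ vectors in each $F_i$ so that the $ht$ vectors are independent.
\end{Thm}

General points and general tangent vectors impose independent conditions on any linear system, as long as its dimension allows. Indeed, the ratio of two independent sections has non-zero differential.

We need some standard facts about vector bundles on an elliptic curve (see \cite{At} for the classification).
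\begin{itemize}
\item Semistable bundles exist in every rank and degree, and their tensor products are semistable.
\item A semistable bundle has $H^1=0$ if its slope is positive, and is globally generated if its slope is greater than $1$.
\item Finitely many bundles of the same rank and degree belong to one irreducible family, and semistability is an open condition.
\item The subsheaves of given finite colength of a bundle form an irreducible family. The general one is defined by one general linear condition at each of a set of general points.
\end{itemize}

Let us return to Segre varieties. Here $J$ has degree $m-a_j$ in the $j$-th factor of each point. We write
$$X=Y\times\PP(C),\quad C=V_d,\quad Y\subset\PP(W),$$
$$c=a_d,\quad b=a_{d-1},\quad n=\dim Y,\quad M=\dim W,\quad k=M-s.$$
Then $m=n+c$, and the equality $sm=Mc$ becomes
\begin{equation}\label{perf}
ck=ns .
\end{equation}

\begin{Lem}\label{small}
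An identifiable format which is not listed in Conjecture \ref{conj} has $s\geq c+2$. Moreover $s$ is composite and $s\geq6$.
\end{Lem}
\begin{proof}
A general element of $W\otimes C$ has matrix rank $\min(M,c)$, and $s<M$. Hence $s\geq c$.

If $s=c$, then $c=M-n$ and there are $\binom{\deg Y}{c}$ decompositions (\cite{BCO}, see \cite[Theorem 2.1]{HOOS}). So $Y$ has minimal degree, $Y=\PP^1\times\PP^{b-1}$, and $c=b$.

If $s=c+1$, put $e=k-n$. By \eqref{perf}, $n=ce$ and $M=(c+1)(e+1)\leq2n+2$. The inequality leaves for $Y$ the formats $(2,b)$, $(3,3)$, $(3,4)$, $(2,2,2)$. In the first two cases $c\geq b$ forces $e=1$, and then $M\neq2(c+1)$. The other two give $(3,4,5)$ and $(2,2,2,3)$.

Finally, $s$ divides $\prod a_j$ and exceeds all the $a_j$, so it is composite. The value $s=4$ would give $c=2$ and $2^d=4(d+1)$, which is impossible.
\end{proof}

\section{Factors of the Terracini determinant}

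The symmetric group $\mathfrak S_s$ permutes the irreducible components of the divisor $J=0$. We denote the alternating group by $\mathfrak A_s$.

\begin{Thm}\label{general}
Let $X\subset\PP(V)$ be any smooth, irreducible, non-degenerate variety with $\dim V=s(\dim X+1)$ and $s\geq4$. If $X$ is identifiable and tangentially regular, then some component of $J=0$ is not $\mathfrak A_s$-invariant.
\end{Thm}
\begin{proof}
Let $F$ be the function field of $X^{s-1}$, and let $x_1,\dots,x_{s-1}\in X(F)$ be the tautological points. Call $\Lambda\subset V_F$ the span of their tangent spaces. By Theorem \ref{tproj}, the projection
$$\tau:X_F\dashrightarrow\PP(V_F/\Lambda)$$
is birational. It commutes with the semilinear actions of $\mathfrak S_{s-1}$. On the open set $U\subset X_F$ where $J\neq0$, the map $\tau$ is defined and \'etale, hence it is an open immersion.

On the exceptional divisor over $x_i$, the map $\tau$ is given by $v\mapsto\II(v,v)$ modulo $\Lambda$. Since \eqref{reg} is a hyperplane, this map is generically finite onto a hypersurface $\Theta_i$. As $\tau$ is birational, the valuation defined by $\Theta_i$ is the order of vanishing at $x_i$. So the $\Theta_i$ are distinct, and they do not meet $\tau(U)$, because $x_i\notin U$. They are permuted by $\mathfrak S_{s-1}$, hence they have the same degree.

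It follows that $\Theta_1-\Theta_2$ is the divisor of a rational function $f$, which is a unit on $U$. Suppose that all components of $J=0$ are $\mathfrak A_s$-invariant. Then the divisor of $f$ on $X_F$ is invariant under the cycle $\gamma=(1\,2\,3)$, so that $\gamma f/f\in F^*$. This gives $\Theta_1-\Theta_2=\Theta_2-\Theta_3$, which is absurd.
\end{proof}

From now on $X$ is a Segre variety of perfect format. Assume $J\neq0$, and let $R$ be a component of $J=0$ which is not $\mathfrak A_s$-invariant. Its images under $\mathfrak S_s$ are its \emph{conjugates}. We identify $R$ with its equation, which is a multihomogeneous invariant of $\prod SL(V_j)$. The \emph{$j$-support} of $R$ is the set of indices $i$ such that $R$ depends on the $j$-th factor of $x_i$. If it is not empty, we say that $R$ \emph{involves} $V_j$. By invariance, the $j$-support then has $p\geq a_j$ elements, and the total degree of $R$ in the vectors of $V_j$ is divisible by $a_j$.

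\begin{Lem}\label{support}
Assume $s\geq6$ and $s>c$. If $R$ involves $V_j$, then
$$s-1\leq m-a_j .$$
In particular $s\leq\dim X$. If moreover $c\geq n-1$, then $m-a_j<2(s-1)$ and $p\in\{2,s-1,s\}$.
\end{Lem}
\begin{proof}
At most $m-a_j$ conjugates have a given index in their $j$-support. If $p<s$, at least $\binom{s-1}{p-1}\geq s-1$ conjugates do. If $p=s$ they all do, and there are at least $s$ of them, since a subgroup of $\mathfrak S_s$ of smaller index contains $\mathfrak A_s$.

If $c\geq n-1$, then $m-a_j\leq2c-1<2(s-1)$. On the other hand $\binom{s-1}{p-1}\geq2(s-1)$ for $3\leq p\leq s-2$.
\end{proof}

For three factors, this is enough to conclude.

\begin{Prop}\label{three}
Conjecture \ref{conj} holds for tangentially regular formats of order $3$.
\end{Prop}
\begin{proof}
Let $(a,b,c)$ be a counterexample, with $W=A\otimes B$. By Lemma \ref{small} and \eqref{perf}, $s\geq c+2$ and $k>n$. If $a=2$ we would get $s<M-n=b$, so $a\geq3$. Take $R$ as in Theorem \ref{general}. Lemma \ref{support} gives $s\leq b+c-1$, that is,
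$$abc-(b+c-1)(a+b+c-2)\leq0 .$$

We claim that $c\geq n=a+b-2$. The left hand side is concave in $c$. Its values at $c=b$ and $c=n$ are $(b-1)(a(b-1)-4b+2)$ and $n((a-4)(b-2)-2)$, and both are positive for $a\geq5$. For $a\leq4$, the formats with $c<n$ are $(3,b,b)$, $(4,b,b)$, $(4,b,b+1)$. If they were perfect we would have $2b+1\mid3$, $b+1\mid2$, $2b+3\mid3$ respectively. This proves the claim.

Since $s-1>n=m-c$, the component $R$ does not involve $C$. Also $s\geq8$, because $s=6$ would give the format $(3,3,4)$, which is not perfect. For a factor $V_j$ involved in $R$ we have $p\geq3$, hence $p\geq s-1$. So the number of conjugates is at most $s(m-a_j)/(s-1)<2s$. For $s\geq8$, a subgroup of $\mathfrak S_s$ of index less than $2s$ which does not contain $\mathfrak A_s$ is the stabilizer of an index \cite[Theorem 5.2B]{DM}. Thus the conjugates are $R_1,\dots,R_s$, where $R_l$ is symmetric or alternating in the points $y_i\in Y$, $i\neq l$. Since $m-a_j<2(s-1)$, it has degree at most one in each factor of these points.

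Suppose that $R_l$ involves only one space $V_j$. It is not alternating, since $s-1>a_j$. It is not symmetric, since for $a_j\geq 3$ the $SL(V_j)$-module $\Sym^{s-1}V_j$ is not dual to a symmetric power. So $R_l$ is linear in each $y_i\in A\otimes B$, $i\neq l$.

Suppose that it is alternating. By Cauchy's formula there is a partition $\lambda$ of $s-1$ such that $S_\lambda A$ and $S_{\lambda'}B$ are dual to symmetric powers. This means that $\lambda_1=\dots=\lambda_{a-1}$ and $\lambda'_1=\dots=\lambda'_{b-1}$. Then $s-1\geq(a-1)(b-1)=M-n-1$, against $k>n$.

Hence $R_l$ is symmetric. It does not vanish identically when two of the points $y_i$, $i\neq l$, coincide. Otherwise it would belong to $\Lambda^2A^*\otimes\Lambda^2B^*$ in each such pair, and so it would be alternating in $s-1>a$ vectors of $A$.

Now fix all variables but $y_s$ at general values. When $y_s=y_1$, the spaces $T_{x_1}$ and $T_{x_s}$ both contain $y_1\otimes C$, so $J$ vanishes there to order at least $c$. The same then holds for $J/(R_2\cdots R_{s-1})$. But the total degree of this polynomial in $y_s$ is
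$$(m-a)+(m-b)-2(s-2)=n+2-2(s-c)<c,$$
a contradiction.
\end{proof}

\section{Splitting into blocks}

In Definition \ref{split} and Lemmas \ref{splitreg} and \ref{nofactor}, the space $C$ may be any one of the factors, with $Y,W,c,n,M,k$ defined accordingly.

Let $r\geq2$ divide $c$ and $s$. Put $c_0=c/r$, $s_0=s/r$ and $C_0=\CC^{c_0}$. Take points $y_1,\dots,y_s\in Y$, a set $I$ of $s_0$ indices, and vectors $u_i\in C_0$ for $i\in I$. The corresponding \emph{block} is
\begin{equation}\label{block}
\langle y_1,\dots,y_s\rangle\otimes C_0+\sum_{i\in I}T_{y_i}\otimes u_i\ \subset\ W\otimes C_0 .
\end{equation}
By \eqref{perf}, it is spanned by $sc_0+ns_0=Mc_0$ vectors. Their determinant $\Delta_I$ has degree $c_0$ in each factor of $y_i$, for $i\notin I$.

We also let $y_2$ tend to $y_1$ along a curve with $2$-jet $(y_1,y',y'')$. This gives two variants of \eqref{block}, each contained in a limit of blocks:
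\begin{enumerate}
\item[(a)] if $1\in I$ and $2\notin I$, replace $y_2$ by $y'$ and $T_{y_1}$ by $T_{y_1}+\langle y''\rangle$;
\item[(b)] if $1,2\notin I$, replace $y_2$ by $y'$.
\end{enumerate}

\begin{Def}\label{split}
The format \emph{splits into $r$ blocks} along $C$ if the general block of type (a), and for $r\geq3$ also the general block of type (b), is the whole of $W\otimes C_0$. By semicontinuity, this implies $\Delta_I\neq0$.
\end{Def}

Write $C=C_1\oplus\dots\oplus C_r$ with $\dim C_l=c_0$, and divide the indices into sets $I_1,\dots,I_r$ of size $s_0$. If $x_i=y_i\otimes u_i$ with $u_i\in C_l$ for $i\in I_l$, then $\sum T_{x_i}$ is a direct sum of $r$ blocks.

\begin{Lem}\label{splitreg}
A format which splits into blocks is tangentially regular.
\end{Lem}
\begin{proof}
Choose the points as above, with $1\in I_1$ and $2\in I_2$, and put $v=y_1\otimes u_2+\varepsilon\, y'\otimes u_1$. For $u\in C$ and $w\in T_{y_1}$ we have, modulo $T_{x_1}$,
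$$\II(v,y_1\otimes u)=\varepsilon\,y'\otimes u,\qquad \II(v,w\otimes u_1)=w\otimes u_2+\varepsilon\,\II_Y(y',w)\otimes u_1 .$$
So the limit of $T_{x_1}+\II(v,T_{x_1})$ for $\varepsilon\to0$ contains
$$\langle y_1,y'\rangle\otimes C+T_{y_1}\otimes\langle u_1,u_2\rangle+\langle y''\otimes u_1\rangle .$$
Add $T_{x_3},\dots,T_{x_s}$ and the single vector $y''\otimes u_2$. The result is the direct sum of two general blocks of type (a) and $r-2$ general blocks of type (b), hence it is $V$. Thus \eqref{reg} has codimension one.
\end{proof}

\begin{Lem}\label{nofactor}
Assume that the format splits into $r$ blocks along $C$, with $s>c$ and $s\geq6$. Let $R$ be a component of $J=0$ which is not $\mathfrak A_s$-invariant and does not involve $C$. Suppose that its $j$-support has $p\in\{2,s-1,s\}$ elements. Then $r=2$, $s=c+2$ and $a_j$ divides $s-1$.
\end{Lem}
\begin{proof}
Each conjugate of $R$ is irreducible and does not depend on the $u_i$, so it divides some $\Delta_{I_l}$. The set of conjugates dividing $\Delta_{I_l}$ is stable under the permutations which preserve $I_l$. At most $c_0$ of them have a given index $i\notin I_l$ in their $j$-support. Notice that $c_0<s_0$.

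If $p=s$, there are at most $rc_0<s$ conjugates, which is impossible.

If $p=2$, take a conjugate whose support consists of indices $i,i'$ from different parts. Say that it divides $\Delta_{I_l}$ and that $i'\notin I_l$. Moving $i$ inside its part, we get $s_0$ conjugates which divide $\Delta_{I_l}$ and have $i'$ in the support. This is impossible.

Let $p=s-1$. Take any conjugate whose support omits an index $t\in I_1$, and say that it divides $\Delta_{I_l}$. Moving $t$ inside $I_1$, we get $s_0$ conjugates which divide $\Delta_{I_l}$, and their supports contain all indices outside $I_1$. So there is no index outside $I_1\cup I_l$, that is, $r=l=2$. Each $i\in I_1$ lies in the support of $s_0-1\geq c_0$ of these conjugates. Hence $s_0=c_0+1$, each of them has degree one at $i$, and no further conjugate omits an index of $I_1$. The conjugate which omits $t$ is therefore stable under all permutations fixing $t$. So its total degree in the vectors of $V_j$ is $s-1$, and $a_j$ divides $s-1$.
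\end{proof}

We give two criteria for splitting along $C=V_d$.

\begin{Prop}\label{heis}
A perfect format with $s\geq c$ and $c=rn$, $r\geq2$, splits into $r$ blocks.
\end{Prop}
\begin{proof}
Here $c_0=n$, $s_0=k\geq n$ and $M=(r+1)k$. By semicontinuity we may let $k$ disjoint pairs of points collide. So we take $k$ general clusters, each made of a $2$-jet $(y_i,y_i',y_i'')$ and of $r-2$ further points of $Y$. Let $S\subset W$ be the $s$-dimensional span of all the $y_i$, $y_i'$ and of the further points. For type (a), put $T_i=T_{y_i}+\langle y_i''\rangle$. For type (b), let $T_i$ be the tangent space at the first further point of the $i$-th cluster.

We have $y_i''\notin T_{y_i}$, because $Y$ is not linear. Since $s+n\leq M$, the remaining points and tangent vectors are independent modulo $T_i$. So the image $\overline T_i$ of $T_i$ in $W/S$ has dimension $n$. For general $u_i\in\CC^t$, let $\rho(t)$ be the dimension of
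$$\sum_{i=1}^k\overline T_i\otimes u_i\subset(W/S)\otimes\CC^t .$$
We must prove that $\rho(n)=kn$.

We claim that $k$ divides $\rho(t)$. Since $k\mid M$, we can write $k=\prod_{j<d}k_j$ and $V_j=\CC^{k_j}\otimes V_j'$. On $\CC^{k_j}$ consider the cyclic shift and the diagonal matrix of the $k_j$-th roots of unity, in their cyclic order. They commute up to a scalar, so they define an action of $\Gamma=\prod(\mathbb Z/k_j)^2$ on $Y$.

Let $\Omega$ be the smooth irreducible variety which parametrizes a $2$-jet in $Y$, $r-2$ points of $Y$ and a point of $\PP^{t-1}$. A constant jet at a coordinate point, with the further points placed at the same point, has a $\Gamma$-orbit $\omega_1,\dots,\omega_k$ of exactly $k$ elements. Let $\Gamma$ act on $\Omega^k$ by moving the entries and permuting them as it permutes this orbit. Then $(\omega_1,\dots,\omega_k)$ is a fixed point. The space $S\otimes\CC^t+\sum T_i\otimes u_i$ defines an equivariant rational map from $\Omega^k$ to a Grassmannian. By Theorem \ref{fixed}, $W\otimes\CC^t$ has a $\Gamma$-invariant subspace of dimension $st+\rho(t)$. Our matrices generate the algebra $\mathrm{End}(\CC^k)$, so this dimension is a multiple of $k$. As $k\mid s$, the claim follows.

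Now $\rho(t)$ is the rank of a map $\bigoplus\overline T_i\to(W/S)^t$ whose $t$ components are independent general members of one linear family. So the differences $\rho(t+1)-\rho(t)$ do not increase, and they are at most $k$. By the claim they are equal to $k$ or to $0$. For $t=k$ the $u_i$ are independent, hence $\rho(k)=kn$. Therefore $\rho(n)=kn$.
\end{proof}

When $d\geq4$, we write $Y=Z\times\PP(B)$, with $B=V_{d-1}$ and $Z\subset\PP^{N-1}$, and we put
$$h=\dim Z-1,\qquad e=k-n .$$
Thus $M=Nb$, $n=b+h$ and $k=b+h+e$. Since $Z$ has at least two factors, $N\geq2h+2$. In particular $N\geq h+3$, and $N\geq h+4$ unless $N=4$.

\begin{Prop}\label{ell}
Let $d\geq4$ and $s>c>n$, and let $r\geq2$ divide $c$ and $s$. Assume that $e<b$ and $s_0\leq b$, with $s_0<b$ if $N=4$. Then the format splits into $r$ blocks.
\end{Prop}
\begin{proof}
Notice that $1<k/b<N/2$, since $n<k<s$.

\emph{Step 1: an elliptic curve.} The $N$ coordinate points of $Z$ can be joined by a cycle $E_0$ of $N$ lines of $Z$, because a product of at least two complete graphs is Hamiltonian. The hyperplane bundle of each factor has non-negative degree on every line, and positive total degree, so it has no $H^1$ on $E_0$. By the Euler sequences, the tangent bundle of $Z$ has no $H^1$ on $E_0$. Hence $E_0$ deforms to a smooth elliptic curve $E\subset Z$ of degree $N$ which spans $\PP^{N-1}$. With $L=\OO_E(1)$ we get $W^*=H^0(B^*\otimes L)$.

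\emph{Step 2: specialization.} Take a basis $\beta_1,\dots,\beta_b$ of $B$ and general points $z_0,\dots,z_{s_0}\in E$, with tangent vectors $z_q'$ to $E$. We place the points indexed by $I$ at $z_q\otimes\beta_q$, $1\leq q\leq s_0$, and we call $T_q$ their tangent spaces. Put $D_q=z_q$ for $q\leq s_0$ and $D_q=0$ for $s_0<q\leq b$. These data are modified as follows.
\begin{itemize}
\item For type (a), use the curve $z(\eta t)\otimes(\beta_1+t\beta_b)$, where $z(t)\in E$ and $z(0)=z_1$, and let $\eta\to0$. Then $y'$ becomes $z_1\otimes\beta_b$, and $T_1$ is enlarged by $z_1'\otimes\beta_b$. We add $z_1$ to $D_b$.
\item For type (b) with $s_0<b$, use the tangent vector $z_0'\otimes\beta_b$ at $z_0\otimes\beta_b$. We add $2z_0$ to $D_b$.
\item For type (b) with $s_0=b$, use the tangent vector $z_0\otimes\beta_2$ at $z_0\otimes\beta_1$. We add $z_0$ to $D_1$ and to $D_2$.
\end{itemize}
The forms vanishing on the points and tangent vectors chosen so far are the sections of $\GG=\bigoplus_qL(-D_q)$. We place the remaining points on $E\times\PP(B)$. They define a general subsheaf of $\GG$ of rank $b$ and degree $k$, and we may specialize it to any semistable subsheaf
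$$g=(g_1,\dots,g_b):\FF\hookrightarrow\GG$$
of the same rank and degree, since $h^0(\FF)=k$. It is enough to find $\FF$ and $g$ such that no non-zero $H\in H^0(\FF)\otimes C_0^*$ has $H(u_q)$ vanishing on $T_q$ for all $q\leq s_0$.

Let $\nu_q:H^0(L(-2z_q))\to\CC^h$ be the restriction to the tangent space of $Z$ at $z_q$. It is onto, with kernel of dimension $N-h-2$. Put
$$U_q=\ker\big(\nu_q\circ g_q:H^0(\FF(-z_q))\to\CC^h\big).$$
If $g$ is an isomorphism at $z_q$, then a section of $\FF$ which vanishes on $T_q$ belongs to $U_q$.

A general $g$ is indeed an isomorphism at all the $z_q$. The bundle $\FF^*\otimes L(-D_q)$ has slope greater than $1$, and so is globally generated, unless $N=4$ and $\deg D_q=2$. This exception occurs only for $q=b$. The slope is then strictly between $0$ and $1$, so there is a non-zero section, and it vanishes nowhere by semistability. Choose $g_b$ first, and then the other components.

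\emph{Step 3: for general $\FF$ and $g_q$, the space $U_q$ is a general $e$-dimensional subspace of $H^0(\FF(-z_q))$.} Write $z=z_q$ and $D_q=z+D'$. Here $D'$ is zero or a general point, and $\deg D'\leq N-h-3$. It suffices to find one bundle $\FF_0$ of rank $b$ and degree $k$, with $H^1(\FF_0(-z))=0$ and $\Ext^1(\FF_0,L(-D_q))=0$, and one $g_q$, such that both $\nu_q\circ g_q$ and
\begin{equation}\label{diff}
\Hom(\FF_0,L(-D_q))\to\Hom(U_q,\CC^h)
\end{equation}
are onto. Indeed these conditions are open, and \eqref{diff} is the differential of the map $g_q\mapsto U_q$, up to sign.

Let $G$ be a general effective divisor of degree $N-h-2-\deg D'\geq1$. Let $w$ and $w_i$ be general points. Put
$$\FF_0=L(-D_q-G)\oplus\OO(z+w)^{e}\oplus\bigoplus_{i=1}^{b-e-1}\OO(w_i).$$
The first summand has degree $h+1$, so $\deg\FF_0=k$, and the two vanishings hold summand by summand. Let $g_q$ be the inclusion on the first summand and zero on the others. The divisor $D'+G$ imposes independent conditions on $\ker\nu_q$. So $\nu_q$ is an isomorphism on $H^0(L(-2z-D'-G))$, and $U_q=H^0(\OO(w))^e$. For the same reason $\nu_q$ is onto on $H^0(L(-2z-D'-w))$. This says that \eqref{diff} is onto.

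\emph{Step 4: conclusion.} Let $\EE\subset C_0^*\otimes\OO_E$ be the subsheaf of sections which vanish on $u_q$ at $z_q$, for $1\leq q\leq s_0$. It is a general subsheaf of colength $s_0$. It is semistable: a semistable bundle of rank $c_0$ and degree $s_0>c_0$ is globally generated, so its dual is one of these subsheaves. Hence
$$P=H^0(\FF\otimes\EE)=\{H:\ H(u_q)\in H^0(\FF(-z_q))\text{ for all }q\leq s_0\}$$
has dimension $kc_0-bs_0=hs_0$.

For a set $Q$ of indices, consider the rank of $H\mapsto(H(u_q))_{q\in Q}$ on $P$. It is submodular in $Q$, and by generality it depends only on $|Q|$. So it is a concave function of $|Q|$. It equals $hs_0$ for $|Q|=s_0$, since the $u_q$ span $C_0$. Thus it is at least $h|Q|$. By Theorem \ref{rado}, if the $U_q$ are general subspaces of codimension $h$, no non-zero $H\in P$ has $H(u_q)\in U_q$ for all $q$.

All the conditions imposed on $\FF$, the $z_q$ and the $u_q$ are open and non-empty in an irreducible family, so they hold simultaneously. By Step 3, a general $g$ has the required property.
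\end{proof}

\section{Proof of the Theorem}

The two criteria cover almost the whole range of case (i).

\begin{Lem}\label{arith}
Consider a perfect format with $d\geq4$ and $c+2\leq s<m$, and assume that $c$ is not of the form $rn$ with $r\geq2$.
\begin{enumerate}
\item If $c\leq n$, the format is $(2,3,3,4)$, $(2,3,3,5)$, or $(2,2,b,b+1)$ with $b\geq3$.
\item If $c>n$, write $c/n=r/g$ in lowest terms. Then $r\geq3$, and the hypotheses of Proposition \ref{ell} hold.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $f(t)=(n+t)(n+t-1)-tM$.

If $c\leq n$, then $M=sm/c\leq(n+c)(n+c-1)/c$. The right hand side does not increase with the integer $c\leq n$. Hence $f(2)\geq0$ and $f(b)\geq0$.

If $c>n$, then $r>g\geq2$. By \eqref{perf}, $r$ divides $c$ and $s$, while $g$ divides $n$ and $k$. So $s_0=k/g$, and $e$ is a positive multiple of $g$. From $se/k=s-c\leq n-1$ we get $f(e)\geq0$. Since $2k<M$, the function $f$ decreases on the integers up to $e$. Hence $f(t)\geq0$ for $2\leq t\leq e$.

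In both cases $M\leq\binom{n+2}2$. Let us deduce that $h<b$, that is, $n<2b$. Write $n=q(b-1)+\rho$ with $0\leq\rho<b-1$. All sides of $Y$ are at most $b$, so $M\geq\varphi(n)=b^q(1+\rho)$. For $q\geq2$ we have $\varphi(n+1)-\varphi(n)=b^q\geq n+2$, so $\varphi(n)-\binom{n+2}2$ does not decrease. It is positive at $n=2b$ if $b\neq3$, and at $n=7$ if $b=3$. Thus $n\geq2b$ leaves only the format $(3,3,3)$ for $Y$. Then $c+6$ divides $162$. But $c=3$ gives $s=m$, $c=12$ is $2n$, and $c\geq21$ gives $s\leq c$. Hence $h<b$.

(1) From $f(b)\geq0$ we get $Nb^2\leq(2b+h)(2b+h-1)<9b^2$. So $Z$ has format $(2,2)$, $(2,3)$, $(2,4)$ or $(2,2,2)$. The same inequality excludes the last two, and gives $b=3$ in the second. Since $(2,2,b,b)$ and $(2,3,3,3)$ are not perfect, we obtain the list.

(2) If $k\leq2b$, then $e<b$ and $s_0\leq k/2\leq b$. If $N=4$, then $k<2b$ and $s_0<b$. So assume $k>2b$, and hence $N>4$ and $h\geq2$. The integer $t=b+1-h$ satisfies $2\leq t\leq e$, and $f(t)\geq0$ gives
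$$t(h+1)\leq tN/2\leq2b+1 .$$

If $t\geq3$, then $t(h+1)\geq3(b-1)$, which forces $b=4$, $h=2$, $N=6$. Here $f(4)<0$, so $e=g=3$ and $s_0=3$. The hypotheses hold.

If $t=2$, then $n=2b-1$ is odd, so $e\geq g\geq3$. From $f(3)\geq0$ we get $6b^2\leq3M\leq(2b+2)(2b+1)$. Hence $b=3$ and $M=18$. But then $g=n=5$ and $k\geq10$, against $2k<M$.
\end{proof}

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Suppose that the format is identifiable. By Lemma \ref{small}, $s\geq c+2$ and $s\geq6$.

We begin with (ii). By Proposition \ref{heis} and Lemma \ref{splitreg}, the format is tangentially regular. If $d=3$, Proposition \ref{three} applies. If $d\geq4$, take $R$ as in Theorem \ref{general}. Since $s-1>n=m-c$, Lemma \ref{support} shows that $R$ satisfies the hypotheses of Lemma \ref{nofactor}. So $c=2n$, $s=2n+2$, $M=3(n+1)$, and some side of $Y$ divides $s-1$. The equation $Nb=3(b+h+1)$, with $N\geq2h+2$, gives $b=6$ for $h=1$ and $(N,b)=(6,3)$ for $h=2$. For $h\geq3$ it gives $b=2$, which is impossible because $3\mid M$. Thus the format is $(2,2,6,14)$ or $(2,3,3,10)$, and $s-1$ is $15$ or $11$ respectively. No side of $Y$ divides it, a contradiction.

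For (i), we may now assume that Lemma \ref{arith} applies. If $c>n$, the format splits into $r\geq3$ blocks by Proposition \ref{ell}. As before, Lemma \ref{splitreg}, Theorem \ref{general} and Lemma \ref{support} give a component $R$ to which Lemma \ref{nofactor} applies. This contradicts $r\geq3$. The formats with $c\leq n$ are treated in Proposition \ref{last} below.

Finally, (iii) is Proposition \ref{three} when $d=3$. When $d\geq4$, Theorem \ref{general} and Lemma \ref{support} give $s\leq\dim X$, and we conclude by (i).
\hfill\qed

\section{The formats with small $c$}

\begin{Prop}\label{last}
The formats $(2,2,b,b+1)$ with $b\geq3$, $(2,3,3,4)$ and $(2,3,3,5)$ are not identifiable.
\end{Prop}
\begin{proof}
We have $s=2b$, $8$, $9$ respectively. We split along a factor of dimension $r=b$, $4$, $3$, so that $c_0=1$ and $s_0=2$, $2$, $3$. The other three factors have format $(2,2,b+1)$, $(2,3,3)$, $(2,3,5)$. In each case the second side is at least $s_0$, and the third is greater than $s_0$.

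Place the points indexed by $I$ at $\alpha_i\otimes\beta_i\otimes\gamma_i$, $1\leq i\leq s_0$, where the $\alpha_i$ are pairwise independent, and the $\beta_i$ and the $\gamma_i$ are parts of bases. Looking at the coefficient of each $\beta_i\otimes\gamma_l$, one sees that the tangent spaces are independent. Let $\ell$ be a non-zero linear form vanishing on $\alpha_1$. The form $\ell\otimes\beta_1^*\otimes\gamma_{s_0+1}^*$ is singular at all these points, and has multiplicity exactly two at the first one. So a general $y''$ is not in the sum of the tangent spaces. The rest of a block of type (a) or (b) is spanned by general points and at most one general tangent vector. Hence the format splits into $r\geq3$ blocks.

Suppose that the format is identifiable, and take $R$ as in Theorem \ref{general}. All conclusions of Lemma \ref{support} apply. So, by Lemma \ref{nofactor}, $R$ involves the factor along which we have split, and $s-1\leq m-r$. This holds only for $(2,2,3,4)$, where $r=3$ and $s-1=m-r=5$. There, the count in the proof of Lemma \ref{support} shows that the support has five elements, and that $R$ is linear in each of the five vectors. Its total degree $5$ is not divisible by $3$, a contradiction.
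\end{proof}

\end{document}
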